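\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{question}{Open problem}[section]

\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\aff}{\operatorname{aff}}
\newcommand{\ind}{\operatorname{ind}}

\numberwithin{equation}{section}

\begin{document}

\title{Tverberg plus minus, beyond one half}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Tverberg's theorem, sign conditions}
\subjclass[2020]{Primary 52A37, secondary 52B05}

\begin{abstract}
Split a generic set of $n=(r-1)(d+1)+1$ points in $\R^d$ into $r$ parts of size at most $d+1$. Then exactly one point is an affine combination of every part. B\'ar\'any and Sober\'on showed that the number of negative coefficients in these combinations can be made equal to any $k\le r-1$, and asked whether every $k\le n/2$ is possible. We answer this in the affirmative in every dimension, provided $r$ is large. For $d\ge2$ we even obtain every $k\le(\frac12+c_d)n$, where $c_d>0$. We also extend the known range of $k$ when $r$ is not large.
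\end{abstract}

\maketitle

\section{Introduction and main result}

Fix integers $r\ge2$ and $d\ge1$, and put $n=(r-1)(d+1)+1$. Let $A\subset\R^d$ be a set of $n$ points that is {\sl generic}, that is, its $dn$ coordinates are algebraically independent. As in \cite{BS}, a partition $A_1,\ldots,A_r$ of $A$ is {\sl proper} if all parts have between $1$ and $d+1$ elements. By Proposition~\ref{gp} below, a proper partition determines a unique point $z$ and unique coefficients $\al(x)$, none of them zero, with
\begin{equation}\label{aff}
\sum_{x\in A_j}\al(x)x=z,\qquad \sum_{x\in A_j}\al(x)=1\qquad(j=1,\ldots,r).
\end{equation}
We call $z$ the {\sl common point} and the number of negative coefficients the {\sl index} of the partition. An integer $k$ is {\sl attained} if some proper partition of $A$ has index $k$.

Tverberg's theorem \cite{tv} says that $0$ is attained. B\'ar\'any and Sober\'on \cite{BS} proved that $0,1,\ldots,r-1$ are attained, and so is $n/2$ when $n$ is even; see \cite{BZ} for another proof of the first statement. They asked whether every $k\le n/2$ is attained (see also the survey \cite{survey}). They observed that this is true, and best possible, when $d=1$ or $r=2$. The best range known so far is due to Kolpakov \cite{Kol}. It is
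\begin{equation}\label{kol}
k\le 1+\lceil d/2\rceil\max(0,r-d-1),
\end{equation}
and $k\le r$ when $d=2$. For large $r$ this misses about $d^2/2$ values below $n/2$ if $d$ is odd, and about $r/2$ values if $d$ is even.

Our main result answers the question in each dimension for all but finitely many $r$. It also shows that $n/2$ is not the right bound once $d\ge2$.

\begin{theorem}\label{th:main}
For every $d\ge2$ there are $c_d>0$ and $r_d$ such that, if $r\ge r_d$, then every integer $k$ with $0\le k\le(\frac12+c_d)n$ is attained.
\end{theorem}

The small values of $k$ are supplied by the next theorem, which holds for all $r$ and $d$.

\begin{theorem}\label{th:all}
Put $q=\min(r,d+1)$. Every integer $k$ with
\[
0\le k\le (r-q)\Big\lceil\frac d2\Big\rceil+\Big\lceil\frac{(q-1)(d+1)}{q}\Big\rceil
\]
is attained.
\end{theorem}

For $d=1$ and for $r=2$ this is the optimal range. For $r\ge d+1$ it exceeds (\ref{kol}) by $d-1$. For $r\le d+1$ it reads $k\le\lceil (n-1)/r\rceil$; when $r=3$, for instance, this is about $n/3$, where the earlier range was $k\le 2$. We do not settle the question for $3\le r<r_d$, and our $r_d$ is very large since it comes from Ramsey's theorem.

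Theorem~\ref{th:all} is proved in Section~\ref{sec:all} by a descent argument, after a preparation in Section~\ref{sec:ex}. For Theorem~\ref{th:main} we confine the common point to the line through two points of $A$, come close to $k$, and remove the error by local changes. Section~\ref{sec:line} has the tools for this. Odd dimensions are treated in Section~\ref{sec:odd} and even ones in Sections~\ref{sec:even} and~\ref{sec:window}. Section~\ref{sec:small} returns to small $r$. Genericity is used through the following fact, \cite[Proposition 1.1]{BS}.

\begin{prop}\label{gp}
Consider $m\ge2$ disjoint subsets of a generic set in $\R^d$, with $N$ points in total. If $N\le(m-1)(d+1)$, their affine hulls have no common point. If $N=(m-1)(d+1)+1$ and each subset has between $1$ and $d+1$ points, their affine hulls have exactly one common point.
\end{prop}

\section{Exchanging one point}\label{sec:ex}

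Throughout, $h=\lceil d/2\rceil$ and $\hat x=(x,1)\in\R^{d+1}$ for $x\in\R^d$. A {\sl simplex} is a $(d+1)$-subset $S$ of $A$, and its {\sl facets} are its $d$-subsets. For $w\in\R^{d+1}$, let $\ind_wS$ be the number of negative coordinates of $w$ in the basis $\{\hat x:x\in S\}$. For $z\in\R^d$ we write $\ind_zS$ for $\ind_{\hat z}S$; this number lies between $0$ and $d$. When $d$ is even, a $(d+2)$-subset of $A$ is {\sl balanced} if its affine dependence has $h+1$ coefficients of each sign.

We often follow a vector moving on a line, no two of whose coordinates vanish simultaneously. A {\sl crossing of level} $i$ is a moment when one coordinate changes sign and exactly $i$ others are negative. At such a moment the number of negative coordinates changes from $i$ to $i+1$ or back. In particular, the levels of consecutive crossings differ by at most one.

\begin{lemma}\label{ex}
Let $U\subset A$ have $d+2$ points, and suppose $w$ is not in the span of any $d$ of the vectors $\hat x$, $x\in U$. Then the numbers $\ind_wS$, where $S\subset U$ is a simplex, form an interval of integers. For odd $d$ it contains $h$. For even $d$ it contains $h$ or $h+1$, and it contains both if $U$ is not balanced.
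\end{lemma}

{\bf Proof.} The representations $w=\sum_{x\in U}\al(x)\hat x$ form a line whose direction is the affine dependence of $U$. Its crossings correspond to the simplices $S\subset U$, and their levels are the numbers $\ind_wS$. At the two ends of the line there are $\ell$ and $d+2-\ell$ negative coordinates, where $\ell\le(d+2)/2$ is the number of coefficients of the rarer sign in the dependence. So the extreme crossings have levels in $\{\ell-1,\ell\}$ and $\{d+1-\ell,d+2-\ell\}$. If $\ell\le h$, the interval contains $[\ell,d+1-\ell]$. Otherwise $U$ is balanced and $\ell=h+1$.\qed

\medskip
Thus, as long as at least $d+2$ points are left, we can remove from them a simplex of index $h$ (odd $d$), or of index $h$ or $h+1$ (even $d$). We call this {\sl choosing simplices greedily}.

\section{Proof of Theorem~\ref{th:all}}\label{sec:all}

We use an affine variant of Sarkaria's linearisation \cite{sark,BarOnn}. Descent arguments for Tverberg type theorems appear in \cite{BarOnn,Rou,Kol}, and the first term in Theorem~\ref{th:all} is already present in (\ref{kol}). The second term will come from identity (\ref{id}).

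Let $V$ be the quotient of $(\R^{d+1})^r$ by the subspace of all vectors $((v,0),\ldots,(v,0))$, $v\in\R^d$. Then $\dim V=n$. The last coordinate of the $j$th block is well defined on $V$; we call it the $j$th {\sl mass}. Let $v_j(x)\in V$ have $\hat x$ in block $j$ and zeros elsewhere. The vector
\[
e=v_1(x)+\cdots+v_r(x)
\]
does not depend on $x$. Given disjoint sets $A_1,\ldots,A_r$, write $v(x)=v_j(x)$ for $x\in A_j$. Then (\ref{aff}) holds for some $z$ exactly when $e=\sum\al(x)v(x)$. By Proposition~\ref{gp}, the vectors of a proper partition form a basis of $V$, and $e$ is never a combination of fewer than $n$ of them.

Suppose $0\le k\le n-r$ and $k$ is not attained. (The range of the theorem lies below $n-r=(r-1)d$.) Take any proper partition. Choose $u\in V$ that has $k$ negative and $n-k$ positive coordinates in its basis, and all masses positive. This is possible since each part can be given a positive coordinate. After a perturbation, $u$ lies in no subspace spanned by $e$ and $n-2$ vectors $v_j(x)$. Put $e_t=e+tu$. Then
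\begin{equation}\label{gen}
\mbox{for $t>0$, $e_t$ is not in the span of any $n-2$ vectors $v_j(x)$.}
\end{equation}
Call $t>0$ {\sl good} if $e_t$ has $k$ negative and $n-k$ positive coordinates in the basis of some proper partition. Large $t$ are good. Since $k$ is not attained, small $t$ are not. So the infimum $t_0$ of the good values is positive.

A {\sl wall} at $\tau>0$ consists of a {\sl free} point $y\in A$, a partition of $A\setminus\{y\}$ into $r$ parts of size at most $d+1$, and a representation $e_\tau=\sum_{x\ne y}\al(x)v(x)$. No coefficient is zero, by (\ref{gen}). The {\sl level} of the wall is the number of negative ones. A part is {\sl full} if it has $d+1$ points, and {\sl deficient} otherwise. No part is empty, as $e_\tau$ has positive masses, and $d+1$ points are missing altogether. So the number of deficient parts is between $2$ and $\min(r,d+1)$.

If $A_j$ is deficient, adding $y$ to it gives a proper partition $\A^j$. Hence the vectors of the wall are independent. Let $p$ be the linear functional that vanishes on them and has $p(e)=1$, and put $p_j=p(v_j(y))$. Then $\sum_jp_j=1$, and $p_j=0$ exactly when $A_j$ is full. In the basis of $\A^j$, the coordinate of $e_t$ at $y$ is
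\begin{equation}\label{coef}
(1-t/\tau)/p_j .
\end{equation}

\medskip
{\bf Claim 1.} {\sl No wall at $\tau\le t_0$ has level $k$, and no wall at $\tau<t_0$ has level $k-1$. There is a wall $W$ at $t_0$ of level $k-1$, and it has $p_j>0$ for all its deficient parts.}

\smallskip
Some $p_j$ is always positive. By (\ref{coef}), a wall of level $k$ makes the values just below $\tau$ good, and a wall of level $k-1$ makes those just above $\tau$ good. This proves the first sentence. Some proper partition witnesses good values arbitrarily close to $t_0$, and one of its coordinates must vanish at $t_0$. This gives a wall at $t_0$ of level $k$ or $k-1$, hence $k-1$. If it had $p_j<0$ for some $j$, the values just below $t_0$ would be good.

\medskip
{\bf Claim 2.} {\sl Take a wall at $\tau$ and $f$ of its full parts, and suppose that $b$ negative coefficients lie outside these parts. Then the levels of the walls at $\tau$ include an interval that contains the given level and reaches at least $b+fh$.}

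\smallskip
Let $Z$ consist of the $f$ parts and the free point, and put $w_j=\sum_{x\in A_j}\al(x)\hat x$ for these parts. By (\ref{gen}), no $w_j$ is spanned by $d$ vectors $\hat x$. Distribute $Z$ in any way into $f$ labelled simplices and one free point. Expanding each $w_j$ in the new $j$th simplex gives a wall at $\tau$. Any two distributions are connected by exchanges of the free point with another point of $Z$, so their levels form an interval by Lemma~\ref{ex}. Choosing the simplices greedily gives level at least $b+fh$.

\medskip
Now let $W$ have $q'$ deficient parts, and let $D$ be their union, so $|D|=(q'-1)(d+1)$. For deficient $A_j$, the solution of (\ref{aff}) for $\A^j$ can be written as $e=v_j(y)/p_j+\sum_{x\ne y}\al^j(x)v(x)$. Multiply by $p_j$, add up, and use $e=\sum_{j=1}^rv_j(y)$. This gives
\[
\sum_{A_j\ \rm full}v_j(y)=\sum_{x\ne y}\Big(\sum_{A_j\ \rm deficient}p_j\al^j(x)\Big)v(x).
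\]
The left side is a combination of the vectors of the full parts. Therefore
\begin{equation}\label{id}
\sum_{A_j\ \rm deficient}p_j\al^j(x)=0\qquad\mbox{for every }x\in D.
\end{equation}
The $p_j$ here are positive and the $\al^j(x)$ are nonzero, so each $x\in D$ is negative in some $\al^j$. Hence for some $j$, at least $m=\lceil(q'-1)(d+1)/q'\rceil$ points of $D$ are negative in $\al^j$. We show that
\begin{equation}\label{lower}
k>(r-q')h+m.
\end{equation}

If $W$ has at least $m$ negative coefficients on $D$, this follows from Claim 2, since no wall at $t_0$ has level $k$. Otherwise follow the coordinates of $e_t$ in the basis of $\A^j$ as $t$ decreases from $t_0$ to $0$. The coordinate at $y$ stays positive. At some $\tau\in(0,t_0)$ a coordinate on $D$ vanishes while exactly $m-1$ others on $D$ are negative. This is a wall $W'$ in which the $r-q'$ full parts of $W$ are still full. We started with $k-1$ negative coordinates, and by Claim 1 no crossing on the way has level $k-1$. So $W'$ has level at most $k-2$. Claims 1 and 2 now give $m-1+(r-q')h\le k-2$, which is (\ref{lower}).

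The right side of (\ref{lower}) equals $(r-q')h+d+1-\lfloor(d+1)/q'\rfloor$. It is nonincreasing for $q'\ge2$, because $\lfloor(d+1)/2\rfloor=h$. As $q'\le q$, the theorem follows.\qed

\medskip
In even dimensions the same proof gives more when $A$ has many unbalanced subsets.

\begin{corollary}\label{cor}
Let $d$ be even, and suppose $A$ contains $s$ disjoint unbalanced $(d+2)$-sets. If $0\le k\le n-r$ and $k\le(r-d-1)h+s-d(d+1)$, then $k$ is attained.
\end{corollary}

{\bf Proof.} Suppose not, and take $W$ and $D$ as above. At least $s-d(d+1)$ of the unbalanced sets avoid $D$. In the proof of Claim 2, first take from each of them a simplex of index $h+1$, using Lemma~\ref{ex}, and then continue greedily. This reaches level at least $(r-d-1)h+s-d(d+1)\ge k$. So some wall at $t_0$ has level $k$, contrary to Claim 1.\qed

\section{Common points on a line}\label{sec:line}

From now on $d\ge2$. Fix $a,b\in A$, let $\Lambda$ be the line through them, and put $A'=A\setminus\{a,b\}$. By Proposition~\ref{gp}, for every $d$-set $H\subset A'$ the hyperplane $\aff H$ meets $\Lambda$ in one point. Two disjoint $d$-sets give different points, and so do two facets of one simplex. All other points of $\Lambda$ are called {\sl regular}.

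Let $z$ be regular. The index of a family of simplices is the sum of their indices $\ind_z$. A {\sl packing} is a family of $r-2$ disjoint simplices in $A'$; it leaves $d$ points unused. A {\sl switch} is a set of $2(d+1)$ or $3(d+1)$ points of $A'$ that has two partitions into simplices whose indices differ by exactly one.

\begin{lemma}\label{round}
There is $C=C(d)$ with the following property. Suppose that at some regular point there are $3d$ disjoint switches, a packing of index at most $k-C$, and a packing of index at least $k+C$. Then $k$ is attained.
\end{lemma}

{\bf Proof.} Move from the regular point to the nearest point $z'\in\Lambda$ that is not regular, say $z'\in\aff H$. This changes the index of no simplex in $A'\setminus H$. Every partition of $A'\setminus H$ into simplices, together with $\{a,b\}$ and $H$, is a proper partition with common point $z'$. The two small parts contribute at most $d$ to its index.

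Fix $2d$ switches that avoid $H$, and give each the lower of its two partitions. These switches and $H$ contain at most $m=d+6d(d+1)$ points. Let $Z$ be the rest of $A'$. From each of the two packings keep the simplices inside $Z$, and complete them arbitrarily to a partition of $Z$. At most $m$ simplices of a packing are replaced. So with $C=(m+1)d$ we obtain proper partitions of index at most $k$ and at least $k$ that differ only on $Z$.

Pass from the first to the second by swapping two points of $Z$ at a time. A swap changes the index by at most $2d$, so on the way we meet an index in $[k-2d,k]$. The switches raise it to $k$.\qed

\medskip
A sequence of vectors in $\R^{d+1}$ is {\sl alternating} if the determinants $[x_0\ldots x_d]$ of its increasing $(d+1)$-tuples all have the same nonzero sign. For points we apply this to the vectors $\hat x$, and omit the hats inside determinants and functionals. The model is a sequence on the moment curve $(1,t,\ldots,t^d)$. By Ramsey's theorem, every large subset of $A$ contains a long alternating sequence.

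For a set $H$ of $d$ terms, let $\varphi_H(x)=[H\,x]$. Two facts are immediate from the definition and Cramer's rule.
\begin{itemize}
\item[(A1)] At two terms not in $H$, the values of $\varphi_H$ have the same sign if and only if an even number of terms of $H$ lie between them.
\item[(A2)] The linear dependence of any $d+2$ terms has alternating signs.
\end{itemize}

Let the term $a$ precede the term $b$. The {\sl outer} terms are those after $b$ or before $a$. Order them by $\prec$ as follows: first those after $b$, then those before $a$, each group in its original order. For a set $H$ of $d$ outer terms put $\theta(H)=\varphi_H(a)/\varphi_H(b)$. This is positive by (A1).

\begin{lemma}\label{mono}
Replacing a term $x$ of $H$ by an outer term $x'\succ x$ not in $H$ strictly decreases $\theta(H)$.
\end{lemma}

{\bf Proof.} Put $P=H\setminus\{x\}$. By the Grassmann--Pl\"ucker relation,
\[
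\theta(P\cup\{x\})-\theta(P\cup\{x'\})=\frac{[P\,x\,x']\,[P\,a\,b]}{[P\,x\,b]\,[P\,x'\,b]}.
\]
The sign of this depends only on the order of the terms, so we may work on the moment curve. There $\theta(H)=\prod_{x\in H}(t_x-t_a)/(t_x-t_b)$. The factors are positive and decrease along $\prec$.\qed

\section{Proof of Theorem~\ref{th:main} for odd $d$}\label{sec:odd}

Here $d\ge3$ and $h=(d+1)/2$. We use the same-type lemma of B\'ar\'any and Valtr \cite{BV}. It says that any $m$ disjoint finite sets in $\R^d$ whose union is in general position can be shrunk, each keeping a fraction of its points that depends only on $d$ and $m$, so that the orientation of $d+1$ points from distinct sets depends only on the sets. Combining it with Ramsey's theorem we get, for some $\delta=\delta(d)>0$ and all large $n$, disjoint {\sl clusters}
\[
L_1,\ L_2,\ L_3,\ G_-,\ G,\ G_+,\ E_1,\ldots,E_d,\ F_1,\ldots,F_{d-1}
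\]
in $A$, each of size at least $\delta n$, such that every choice of one point from each cluster, in this order, is alternating. Fix $a\in G_-$ and $b\in G_+$. The order $\prec$ lists the $E_i$, then the $F_i$, then $L_1,L_2,L_3$.

In this section $H$ always consists of $d$ points from distinct outer clusters. Call $H$ {\sl early} if it has at least $d-1$ points in the $E_i$ and none in $L_2\cup L_3$. Call it {\sl late} if it has no point in the $E_i$ and at least one in $L_2\cup L_3$. An early set can be turned into any late one by replacements as in Lemma~\ref{mono}, starting with its $\prec$-last point. So there is an open interval of numbers $\theta^*>0$ with $\theta(H)>\theta^*$ for all early $H$ and $\theta(H)<\theta^*$ for all late $H$. Choose $\theta^*$ so that $w=\hat a-\theta^*\hat b$ is a multiple of $\hat z$ for a regular point $z\in\Lambda$.

Suppose $H$ has $l$ points in $L_1\cup L_2\cup L_3$, and $g\in G$. We claim that
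\begin{equation}\label{formula}
\ind_w(H\cup\{g\})=h-\mathbf 1_{l\ \rm odd}+\mathbf 1_{\theta(H)<\theta^*}.
\end{equation}
Indeed, the facet opposite to $x\in H$ has exactly one point between $a$ and $b$. By (A1), the coordinates of $\hat a$ and $\hat b$ at $x$ have opposite signs, so that of $w$ has the sign of that of $\hat a$. Moving away from $a$, these signs are $+,-,+,\ldots$ on the $l$ points before $a$, and $-,+,-,\ldots$ on the $d-l$ points after $b$. This gives $\lfloor l/2\rfloor+\lceil(d-l)/2\rceil=h-\mathbf 1_{l\ \rm odd}$ negative coordinates. The coordinate at $g$ is $(\theta(H)-\theta^*)\varphi_H(b)/\varphi_H(g)$, and $\varphi_H(b)/\varphi_H(g)>0$. This proves (\ref{formula}).

If $H$ has $d-1$ points in the $E_i$ and one in $L_1$, then (\ref{formula}) gives $h-1$. If $H$ has $d-2$ points in the $F_i$, one in $L_2$ and one in $L_3$, it gives $h+1$. There are at least $\delta n$ disjoint simplices of each kind.

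Next we build a switch. Start with a set $H$ of the first kind. One at a time, replace its points in the $E_i$ by points of distinct $F_i$, and its point in $L_1$ by a point of $L_2$. The number $l=1$ does not change, the first set is early, and the last is late. So at some step, from $P\cup\{x\}$ to $P\cup\{x'\}$ say, the value of (\ref{formula}) increases by one. Choose a set $P'$ of $d-1$ new points as follows.

\smallskip
{\bf Case 1:} $x\in E_i$. Take one point from each $E_{i'}$ with $i'\ne i$. Then $P'\cup\{x\}$ and $P'\cup\{x'\}$ are both early, with $l=0$.

\smallskip
{\bf Case 2:} $x\in L_1$. Take $d-2$ points from distinct $F_i$ and one from $L_3$. Then $P'\cup\{x\}$ and $P'\cup\{x'\}$ are both late, with $l=2$.

\smallskip
In both cases, take distinct $g,g'\in G$. Swapping $x$ and $x'$ between the simplices $P\cup\{x,g\}$ and $P'\cup\{x',g'\}$ changes the sum of their values $\ind_w$ by exactly one. For large $n$ we can do this $3d$ times on disjoint sets.

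Now $\ind_z$ equals either $\ind_w$ for all simplices or $2h-\ind_w$ for all simplices. In both cases we have $3d$ disjoint switches at $z$, at least $\delta n$ disjoint simplices of index $h-1$, and at least $\delta n$ of index $h+1$. Complete each of these two families greedily to a packing. The indices of these packings are at most $(r-2)h-\delta n$ and at least $(r-2)h+\delta n$. By Lemma~\ref{round}, every $k$ with $|k-(r-2)h|\le\delta n-C$ is attained. Theorem~\ref{th:all} gives every $k\le(r-d-1)h+d$. Since $(r-1)h=(n-1)/2$, the theorem holds with $c_d=\delta/2$.\qed

\section{Proof of Theorem~\ref{th:main} for even $d$}\label{sec:even}

Now $d=2h$. A generic set is {\sl neighbourly} if all its $(d+2)$-subsets are balanced. In the next two lemmas $X\subset A$ is neighbourly and $a,b\in X$.

\begin{lemma}\label{window}
Let $S\subset X\setminus\{a,b\}$ be a simplex and $H\subset X\setminus\{a,b\}$ a $d$-set. Then $\ind_aS=\ind_bS=h$. The point $\Lambda\cap\aff H$, written as an affine combination of $H$, has $h$ negative coefficients if it lies outside the segment $[a,b]$, and $h-1$ if it lies inside. If $z\in\Lambda$ is on no facet hyperplane of $S$, then $\ind_zS\in\{h,h+1\}$ for $z\notin[a,b]$, and $\ind_zS\in\{h-1,h\}$ for $z\in[a,b]$.
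\end{lemma}

{\bf Proof.} The first statement says that $S\cup\{a\}$ and $S\cup\{b\}$ are balanced. The second says that $H\cup\{a,b\}$ is balanced, since $a$ and $b$ have the same sign in its dependence exactly when the point is in $[a,b]$. For the third, move along $\Lambda$ to $z$ from the nearer of $a,b$. All crossings on the way have level $h$ in the first case, and $h-1$ in the second.\qed

\medskip
At a regular point $z\notin[a,b]$, call a simplex in $X\setminus\{a,b\}$ {\sl low} if its index is $h$ and {\sl high} if it is $h+1$.

\begin{lemma}\label{switch}
If $T\subset X\setminus\{a,b\}$ has $3(d+1)$ points and contains both a low and a high simplex, then $T$ is a switch.
\end{lemma}

{\bf Proof.} We compute modulo $2$. Let $\chi(S)$ be $1$ for high and $0$ for low $S$. This is the parity of the number of facet hyperplanes of $S$ that separate $z$ from the nearer of $a,b$. Each $d$-subset of a $(d+2)$-set $U$ lies in exactly two simplices of $U$. Hence
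\begin{equation}\label{cocycle}
\sum_{x\in U}\chi(U\setminus\{x\})=0.
\end{equation}

Suppose $T$ is not a switch. Fix distinct $x,x'\in T$. For $d$-sets $P\subset T\setminus\{x,x'\}$ put $\Delta(P)=\chi(P\cup\{x\})+\chi(P\cup\{x'\})$. Let $P$ and $P'$ be disjoint. Swapping $x$ and $x'$ between $P\cup\{x\}$ and $P'\cup\{x'\}$ changes the index by at most $2$, and not by $1$. So $\Delta(P)=\Delta(P')$. Two $d$-sets that differ in one point are both disjoint from some third one. Thus $\Delta$ does not depend on $P$, and we write it as $\Delta(x,x')$.

For $x'\in U$ we have $\chi(U\setminus\{x\})=\chi(U\setminus\{x'\})+\Delta(x,x')$. As $d+2$ is even, (\ref{cocycle}) says that $\Delta(\cdot,x')$ sums to zero over any $d+1$ points of $T\setminus\{x'\}$. So it is constant, and since $d+1$ is odd it is zero. Then $\chi$ is constant on the simplices of $T$, a contradiction.\qed

\medskip
The next statement, proved in Section~\ref{sec:window}, will cover a bounded number of values of $k$.

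\begin{prop}\label{local}
Let $d=2h$, let $m$ and $B$ be positive integers, and let $r'$ be large in terms of $d$, $m$ and $B$. Let $X\subset\R^d$ be a neighbourly set of $(r'-1)(d+1)+1$ points. Any arrangement of at most $m$ hyperplanes avoiding $X$ has an open cell $\CC$ such that, for each integer $i$ with $|i|\le B$, some proper partition of $X$ into $r'$ parts has index $(r'-1)h+i$ and common point in $\CC$.
\end{prop}

{\bf Proof} of Theorem~\ref{th:main} for even $d$. Write $k=(r-2)h+k'$. We show that, for large $r$, every $k\ge0$ with $k'\le0.54r$ is attained. Such $k$ are at most $n-r$. Since $n/2=(r-2)h+r/2+h$, this gives the theorem with $c_d=0.03/(d+1)$. All constants below depend on $d$ only.

Take a maximal family of disjoint unbalanced $(d+2)$-sets in $A$, and let $s$ be their number. The remaining points form a neighbourly set $X$. By Corollary~\ref{cor}, $k$ is attained if
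\begin{equation}\label{range1}
k'\le s-C_1,\qquad\mbox{where }C_1=(d-1)h+d(d+1).
\end{equation}
If $|X|$ is at most a given constant, then $s\ge\frac34r-O(1)$ and we are done. So we may assume that $X$ is large.

Fix $a,b\in X$, and let $X'\subset X\setminus\{a,b\}$ have $N(d+1)$ points with $N$ maximal. The rest $Y=A'\setminus X'$ has $M(d+1)+d$ points, where $M=r-2-N$. It consists of the $s$ unbalanced sets and $\rho\le d$ further points. So $M-s=(s+\rho-d)/(d+1)$ is an integer between $0$ and $s/3$. At any regular point we can take a simplex of index $h$ from each unbalanced set and then $M-s$ more simplices from $Y$ greedily. This gives $M$ disjoint simplices in $Y$ of total index at most $Mh+s/3$. Taking index $h+1$ from each unbalanced set instead, we get total index at least $Mh+s$.

For regular $z\notin[a,b]$, let $f^-$ and $f^+$ be the least and the greatest number of high simplices in a partition of $X'$ into simplices. Put $\mu=(f^-+f^+)/2$. Near $a$ and near $b$ we have $\mu=0$. When $z$ passes a point that is not regular, the index of each partition changes by at most one, and hence so does $\mu$. The barycentric coordinates at the two far ends of $\Lambda$ have opposite signs. So low and high are interchanged there, and the two limit values of $\mu$ add up to $N$. Consequently, for each integer $j$ with $1\le j\le N/2$ there is a regular $z\notin[a,b]$ with $j\le\mu<j+1$.

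Fix this $z$. Swapping two points changes the number of high simplices by at most $2$, so in some partition of $X'$ this number is within $1$ of $\mu$. That partition has at least $j-1$ high and at least $j-2$ low simplices. Group them into triples of one high and two low simplices. By Lemma~\ref{switch} we get at least $(j-3)/2$ disjoint switches, each a union of parts of this partition. Hence $f^+-f^-\ge(j-3)/2$, and so
\[
f^-\le\tfrac34j+2,\qquad f^+\ge\tfrac54j-1.
\]
Together with the simplices in $Y$ we obtain packings of index at most $(r-2)h+f^-+s/3$ and at least $(r-2)h+f^++s$. If $j$ is at least a suitable constant $j_0\ge10$, Lemma~\ref{round} shows that $k$ is attained whenever $j+s/3\le k'\le1.1j+s$.

We may assume $N\ge2j_0$. As $j$ runs from $j_0$ to $\lfloor N/2\rfloor$, these intervals cover
\begin{equation}\label{range2}
j_0+s/3\le k'\le1.1\lfloor N/2\rfloor+s.
\end{equation}
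Since $r-2=N+M\le N+4s/3$, the upper end is at least $0.55(r-2)-1\ge0.54r$.

By (\ref{range1}) and (\ref{range2}), only the case $s-C_1<k'<j_0+s/3$ is left. Then $s$ and $|k'|$ are bounded by constants. Add at most $d$ points of $X$ to $A\setminus X$ so that the resulting set can be split into simplices, and fix such a splitting. It has a bounded number $r-r'$ of simplices. Their total index is bounded, and it is constant on each cell of the arrangement of their facet hyperplanes. The remaining $(r'-1)(d+1)+1$ points are neighbourly. Proposition~\ref{local}, applied to them with this arrangement and a large enough constant $B$, gives a partition that completes the fixed simplices to a proper partition of $A$ of index $k$.\qed

\section{Proof of Proposition~\ref{local}}\label{sec:window}

We need a lemma on alternating sequences. It is a form of P\'or's universality theorem for vector sequences \cite{Por}, and we include a short proof.

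\begin{lemma}\label{fast}
For all positive integers $Q$ and $N$, every long enough alternating sequence in $\R^{d+1}$ has a subsequence of length $N$ with the following property. There are linear functionals $y_0,\ldots,y_d$, positive on the subsequence, such that each ratio $y_i/y_{i-1}$ grows by a factor greater than $Q$ from every term to the next.
\end{lemma}

{\bf Proof.} Given $d+3$ terms and $i\in\{1,\ldots,d\}$, let $P$ consist of the first $i-1$ and the last $d-i$ of them, and let $x_1,x_2,x_3,x_4$ be the others, in order. Put
\[
\kappa_i=\frac{[P\,x_1x_3]\,[P\,x_2x_4]}{[P\,x_1x_2]\,[P\,x_3x_4]}.
\]
Colour the $(d+3)$-tuple by $\{i:\kappa_i>Q\}$, and pass to a long monochromatic subsequence.

We check that every $i$ belongs to its colour. Let $P$ be the first $i-1$ and the last $d-i$ terms of the subsequence. Modulo $P$, the other terms can be rescaled to points $\xi_0<\cdots<\xi_M$ of a line. For four of them, $\xi<\xi'<\xi''<\xi'''$, we have
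\[
\kappa_i=\frac{\xi''-\xi}{\xi'-\xi}\cdot\frac{\xi'''-\xi'}{\xi'''-\xi''},
\]
and both factors exceed $1$. If $M\ge2Q+3$, the smallest gap between consecutive points of $\xi_1,\ldots,\xi_{M-1}$ has at least $Q$ such gaps on one side. Taking it as $[\xi,\xi']$ or as $[\xi'',\xi''']$, we can make one factor exceed $Q$.

Let $u_1,\ldots,u_d$ be the first and $u_1',\ldots,u_d'$ the last $d$ terms. On the terms between them use $y_i(x)=\pm[u_1\ldots u_i\,x\,u_{i+1}'\ldots u_d']$. The growth factor of $y_i/y_{i-1}$ from $x$ to $x'$ is a value of $\kappa_i$, with $(x_1,x_2,x_3,x_4)=(u_i,x,x',u_i')$.\qed

\medskip
{\bf Proof} of Proposition~\ref{local}. Choose a cell $\CC$ containing at least $|X|/2^m$ points of $X$, and a long alternating sequence among these points. The partition into one point of $\CC$ and arbitrary simplices has index $(r'-1)h$ by Lemma~\ref{window}. This settles $i=0$.

For the other values we use {\sl special} partitions of $X$. They consist of a pair $\{a,b\}$ with $a\in\CC$, a $d$-set $H$, and $r'-2$ simplices, and their common point $z$ lies in $\CC$. We require that $z$ is either between $a$ and $b$ ({\sl inner} type) or on the line $ab$ beyond $a$ ({\sl outer} type). Let $\nu$ be the number of simplices with $\ind_z\ne h$. By Lemma~\ref{window}, the index is $(r'-1)h-1-\nu$ for the inner type, and $(r'-1)h+1+\nu$ for the outer type.

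Suppose a facet hyperplane of one of the simplices meets the segment between $a$ and $z$. Take the meeting point $z'$ closest to $z$, coming from the facet $H'$ of the simplex $H'\cup\{y\}$. Replace the parts $H$ and $H'\cup\{y\}$ by $H'$ and $H\cup\{y\}$. The result is a special partition of the same type with common point $z'$. The other simplices keep their indices, so $\nu$ changes by at most one. Repeating this we eventually reach a partition with no such meeting point, and there $\nu=0$. So it is enough to find a special partition of each type with $\nu\ge B$.

\medskip
{\bf Inner type.} Apply Lemma~\ref{fast} with $Q=10(d+1)!$. For terms $x_0,\ldots,x_d$ of the subsequence, in order, every other product in the expansion of $\det(y_i(x_j))$ is smaller than the diagonal one by a factor greater than $Q$. So $|[x_0\ldots x_d]|$ is between $0.9$ and $1.1$ times a fixed constant multiple of $\prod_iy_i(x_i)$. Choose from the subsequence, in this order,
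\[
a,\ g_1,\ldots,g_B,\ g_0,\ g_1',\ldots,g_B',\ b,
\]
followed by disjoint $(d-1)$-sets $P_0,P_1,\ldots,P_B$. Let $g$ be a term between $a$ and $b$. By (A1), the hyperplane $\aff(\{g\}\cup P_j)$ meets the segment $[a,b]$. It does so at the point proportional to $\hat a+\theta\hat b$, where $\theta=|[a\,g\,P_j]/[g\,b\,P_j]|$. This $\theta$ is within a factor $2$ of
\[
\frac{y_0(a)}{y_1(b)}\cdot\frac{y_1(g)}{y_0(g)}.
\]
As $Q>4$, the meeting points are ordered by $g$, whatever the sets $P_j$ are.

Let $H=\{g_0\}\cup P_0$, with meeting point $z$. Consider the simplex $\{g_j,g_j'\}\cup P_j$ for $1\le j\le B$. The hyperplane of $\{g_j\}\cup P_j$ separates $a$ from $z$, and that of $\{g_j'\}\cup P_j$ does not. The other facet hyperplanes miss $[a,b]$, by (A1). So this simplex has $\ind_z\ne h$. Partitioning the rest of $X$ arbitrarily into simplices gives $\nu\ge B$.

\medskip
{\bf Outer type.} Choose from the alternating sequence $h(m+1)+1$ successive blocks, each followed by one more term, its {\sl separator}. A block consists, in this order, of $d$-sets $H,H_1,\ldots,H_B$ and points $a,g_1,\ldots,g_B,b$. Associate with it the vector $w=\hat a-\theta(H)\hat b$.

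If $H'$ is a set of $d$ terms outside the block, then $\theta(H')>\theta(H)$ by Lemma~\ref{mono}. So $\varphi_{H'}(w)$ has the sign of $\varphi_{H'}(a)$. This means that the sequence stays alternating when the block is replaced by the single vector $w$. Do this for all blocks, one after another.

Let $\psi$ be a linear functional with $\psi(\hat x)>0$ for all $x\in\CC$. Then $\psi(w)\le0$ for at most $h$ blocks. Otherwise $h+1$ such vectors $w$ and their separators would be $d+2$ terms contradicting (A2). Apply this to the functionals defining $\CC$ and to the last coordinate, at most $m+1$ functionals in all. For some block they are all positive at $w$. Then $w$ is a positive multiple of $\hat z$, where $z\in\CC\cap\aff H$ lies on the line $ab$ beyond $a$.

In this block $0<\theta(H_j)<\theta(H)$ by Lemma~\ref{mono}, so $\aff H_j$ separates $a$ from $z$. The other facet hyperplanes of the simplex $H_j\cup\{g_j\}$ meet the line inside $[a,b]$, by (A1). So these $B$ simplices have $\ind_z\ne h$, and again we get $\nu\ge B$.\qed

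\section{Few parts}\label{sec:small}

For all $r$ and $d$, the full range $k\le n/2$ is available as soon as one point may be discarded.

\begin{prop}
Let $A\subset\R^d$ be a generic set of $n+1$ points, and let $0\le k\le n/2$. Then for some $x\in A$ the set $A\setminus\{x\}$ has a proper partition of index $k$.
\end{prop}

{\bf Proof.} Take a Tverberg partition of $n$ of the points, and add the last point to a part of size at most $d$. Deleting any one point now gives a proper partition. So any $n$ of the $n+1$ vectors $v(x)$ of Section~\ref{sec:all} form a basis, and their linear dependence has no zero coefficient. The representations of $e$ by these vectors form a line. Its crossings are the proper partitions just described, with level equal to index, and one of them has level $0$. At one end of the line at least $(n+1)/2$ coordinates are negative. Hence every level up to $\lfloor n/2\rfloor$ occurs.\qed

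\medskip
Without the extra point, what remains of the question of B\'ar\'any and Sober\'on is the following.

\begin{question}
Let $d\ge2$ and $3\le r<r_d$. Is every $k\le n/2$ attained?
\end{question}

\end{document}
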